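\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Pf}{\noindent{\em Proof.} }
\newcommand{\Rk}{\noindent{\em Remark.} }
\newcommand{\qed}{\hspace*{\fill}\rule{3mm}{3mm}\medskip}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Ricci Curvature, Conjugate Radius and Betti Numbers:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wei's theorem that the total Betti number of a closed manifold, over any field, is controlled by lower bounds on the Ricci curvature and the conjugate radius and an upper bound on the diameter. One integration of the Riccati equation replaces the convergence theory. An induction on the homological degree, using only the Mayer--Vietoris sequence of two sets, replaces Gromov's spectral sequence lemma.
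\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\ge2$, and $F$ is an arbitrary field. The model for the estimate considered here is a theorem of Gromov \cite{g}.

\begin{theo}[Gromov]\label{gromov}
If $K_M\ge H$ and $\diam M\le D$, then $\sum_i b^i(M;F)\le C(n,H,D)$.
\end{theo}

The examples of Sha and Yang \cite{sy} show that sectional curvature cannot be replaced by Ricci curvature in this statement. Wei \cite{w} proved that the conclusion is restored by a bound on the conjugate radius, that is, under the assumptions
\begin{equation}\label{class}
\Ric_M\ge (n-1)H,\qquad \mbox{conjugate radius}\ \ge r_0>0,\qquad \diam M\le D.
\end{equation}

\begin{theo}[Wei]\label{main}
If $M$ satisfies (\ref{class}), then for every field $F$
\[
\sum_i b^i(M;F)\le C(n,H,r_0,D).
\]
\end{theo}

The purpose of this paper is to prove Theorem~\ref{main} from textbook material.

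\medskip
\Rk The constant obtained below is independent of $F$ and is given by an explicit recursion. We have not tried to optimize it.
\medskip

The proof in \cite{w} has two parts. First, an angle comparison is obtained by blow-up, using the $C^\alpha$-compactness theorem of Anderson and Cheeger \cite{ac} and the regularity theorem of Calabi and Hartman \cite{ch}. This comparison is then fed into Gromov's theory of the content, compression and rank of balls \cite{g,c}. A second proof, by Petersen, Wei and Ye \cite{pwy}, starts from \cite{ac}, smooths the metric, and applies Theorem~\ref{gromov}. Both rest on Gromov's covering lemma, a spectral sequence argument involving all the multiple intersections in a nested family of coverings.

We avoid that lemma by proving a stronger statement, one degree at a time. Homology is singular homology with coefficients in $F$. For open sets $A\subset W\subset M$ and $s>0$, put
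\[
\rk_k(A,W)=\mbox{rank}\,\bigl(H_k(A)\to H_k(W)\bigr),\qquad A^s=\{x\in M: d(x,A)<s\}.
\]

\begin{theo}[Neighborhood estimate]\label{nbhd}
For $k\ge0$ and $L\ge1$ there is a constant $C_k(L)$, depending only on $k,L,n,H,r_0,D$, with the following property. If $M$ satisfies (\ref{class}), $s>0$, and $A\subset M$ is open with $\diam A\le Ls$, then
\[
\rk_k(A,A^s)\le C_k(L).
\]
\end{theo}

Taking $A=M$, $s=D$ and $L=1$ gives $b^k(M;F)\le C_k(1)$, and hence Theorem~\ref{main}.

The advantage of allowing arbitrary open sets is that the estimate in degree $k-1$ applies to intersections, whatever their shape. In degree $k$ we may therefore fix the target $W$ once and for all. The rank becomes a monotone function of $A$ which is subadditive up to a bounded error. A short induction then shows that a ball of large rank contains, after a fixed enlargement, a point whose distance function has critical values at many different scales. Comparison geometry rules this out.

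The induction on the degree, with its fixed target, is the new ingredient. The use of ranks of inclusions, the count of critical scales, and the device of passing to a smaller ball with a nearby center are Gromov's \cite{g}. The rank of a set in its neighborhood is Yamaguchi's $\delta$-content, which he bounds in Alexandrov spaces by collapsing theory and Gromov's covering lemma \cite{y}. Jacobi field and hinge estimates of the type of Lemma~\ref{hinge} are due to Brocks \cite{b1,b2} and to Dai and Wei \cite{dw}, and integrating the Riccati equation in the absence of conjugate points goes back to Hopf and Green \cite{gr}. We need only a one-sided estimate, and prove it directly.

\section{Hinge comparison and critical values}

The conclusion of Theorem~\ref{nbhd} is scale invariant. After multiplying distances by $\max\{4/r_0,\sqrt{|H|},1/D\}$ and renaming $D$, we assume from now on that
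\[
\Ric_M\ge-(n-1),\qquad \mbox{conjugate radius}\ \ge4,\qquad \diam M\le D,\qquad D\ge1 .
\]
We write $|xy|$ for the distance, $B_p(r)$ for the open ball, and set $\rho=1/(1500n)$.

\begin{lem}\label{hinge}
If $v,w\in T_pM$ and $|v|,|w|\le\rho$, then $d(\exp_pv,\exp_pw)\le\frac{11}{10}|v-w|$.
\end{lem}

\Pf Let $\gamma$ be a unit speed geodesic with $\gamma(0)=p$. In a parallel orthonormal frame of $\gamma'^\perp$ the Jacobi equation reads $J''+RJ=0$, where $R$ is symmetric and $\tr R\ge-(n-1)$. Let $Z$ be the matrix solution with $Z(-\frac32)=0$ and $Z'(-\frac32)=I$. By the conjugate radius bound, $Z$ is invertible on $[-1,2]$. On this interval $U=Z'Z^{-1}$ is symmetric and satisfies $U'+U^2+R=0$. Taking the trace gives, for the Hilbert--Schmidt norm,
\[
|U|^2\le-(\tr U)'+(n-1).
\]
Let $\phi$ be the piecewise linear function which equals $1$ on $[0,1]$ and vanishes at $-1$ and $2$. Multiply by $\phi^2$, integrate by parts over $[-1,2]$, and use
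$2\phi\phi'\tr U\le\frac12\phi^2|U|^2+2(n-1)\phi'^2$. The result is
\[
\int_0^1|U|^2\le\int\phi^2|U|^2\le4(n-1)\int\phi'^2+2(n-1)\int\phi^2\le12n .
\]
Hence $h(t)=\int_0^t|U|$ satisfies $h(t)\le\sqrt{12nt}<\log\frac{11}{10}$ for $0\le t\le\rho$.

Now let $J$ be a normal Jacobi field with $J(0)=0$ and $|J'(0)|=1$, and put $Y=J'-UJ$. The Riccati equation gives $Y'=-UY$, so $|Y|\le e^{h}$ on $[0,\rho]$. From $J'=UJ+Y$ we get $(e^{-h}|J|)'\le e^{-h}|Y|\le1$. Thus $|J(t)|\le\frac{11}{10}t$ on $[0,\rho]$. Together with the Gauss lemma, this shows that $\|d\exp_p\|\le\frac{11}{10}$ on the closed $\rho$-ball of $T_pM$. Integrate along the segment from $v$ to $w$.
\qed

\noindent{\em Definition.} For $x\ne y$, let $S_{xy}\subset T_xM$ be the set of unit initial vectors of minimal geodesics from $x$ to $y$. The point $x$ is {\em critical} for $y$ if for every $w\in T_xM$ there is $u\in S_{xy}$ with $\langle u,w\rangle\ge0$. In that case $|xy|$ is a {\em critical value} of $y$. A {\em chain of length $j$} at $y$ is a sequence $a_1<\dots<a_j$ of critical values of $y$ with $a_{i+1}\ge2a_i$.

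\begin{lem}\label{chain}
Every chain has length at most $m=5^n+1+\lfloor\log_2(3D/\rho)\rfloor$.
\end{lem}

\Pf At most $1+\log_2(3D/\rho)$ terms of a chain exceed $\rho/3$. Discard them. For each remaining term choose a critical point $x_i$ with $|x_iy|=a_i$, and a vector $u_i\in S_{yx_i}$. We claim that $|u_i-u_l|>\frac12$ for $i<l$.

Suppose not. Put $a=a_i$, $x=x_i$ and $z=\exp_y(2au_l)$. Since $2a\le a_l$, we have $|yz|=2a$, and so $|xz|\le3a\le\rho$. Lemma~\ref{hinge} at $y$ gives
\[
|xz|^2\le1.21\,a^2|u_i-2u_l|^2=1.21\,a^2\bigl(1+2|u_i-u_l|^2\bigr)<2a^2 .
\]
Write $z=\exp_xw$ with $|w|=|xz|$. As $x$ is critical, $y=\exp_x(au)$ for some $u\in S_{xy}$ with $\langle u,w\rangle\ge0$. Lemma~\ref{hinge} at $x$ now gives
\[
4a^2=|yz|^2\le1.21\,|au-w|^2\le1.21\,(a^2+|xz|^2)<3.63\,a^2,
\]
a contradiction. So the balls of radius $\frac14$ about the $u_i$ are disjoint. They lie in a Euclidean $n$-ball of radius $\frac54$, so there are at most $5^n$ of them.
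\qed

We also need two standard facts. The first is due to Grove and Shiohama \cite{gs}.

\begin{lem}\label{flow}
If $0<a<b$ and $y$ has no critical value in $[a,b]$, then $H_k(B_y(a))\to H_k(B_y(b))$ is onto.
\end{lem}

\Pf At each point $x$ of the compact set $T=\{x:a\le|xy|\le b\}$ some vector has positive inner product with all of $S_{xy}$. A smooth extension of this vector keeps the property near $x$, because limits of minimal geodesics are minimal. A partition of unity yields a vector field $X$ on $M$, vanishing near $y$, such that $\langle X,u\rangle\ge0$ for all $x\neq y$ and $u\in S_{xy}$, and $\langle X,u\rangle\ge c>0$ when $x\in T$. By the first variation formula, the distance to $y$ does not increase along the flow of $X$, and it decreases at rate at least $c$ in $T$. So the flow deforms $B_y(b)$, within itself, into $B_y(a)$.
\qed

\begin{lem}\label{net}
A nonempty set $A\subset M$ with $\diam A\le Ls$ can be covered by
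$N(L)=\lceil(4L+4)^ne^{(n-1)D}\rceil$
balls of radius $s/2$ with centers in $A$ (repetitions allowed).
\end{lem}

\Pf The Bishop--Gromov inequality gives $\vol B_p(r')\le(r'/r)^ne^{(n-1)D}\vol B_p(r)$ for $0<r\le r'$. Take a maximal set of points $p_i\in A$ at mutual distance at least $s/2$. The balls $B_{p_i}(s/2)$ cover $A$. The balls $B_{p_i}(s/4)$ are disjoint, and all lie in $B_{p_l}((L+1)s)$ for every $l$. Choose $l$ so that $B_{p_l}(s/4)$ has the least volume, and compare volumes.
\qed

\section{The Betti number estimate}

Ranks are allowed to be infinite until they have been estimated. Note that $\rk_k(A,W)$ is nondecreasing in $A$ and nonincreasing in $W$, and that it vanishes if $A=\emptyset$ or $k=-1$.

\begin{lem}\label{mv}
For open sets $P\subset P'\subset W$ and $Q\subset Q'\subset W$,
\[
\rk_k(P\cup Q,W)\le\rk_k(P',W)+\rk_k(Q',W)+\rk_{k-1}(P\cap Q,P'\cap Q').
\]
\end{lem}

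\Pf By naturality of the Mayer--Vietoris sequence, the composition
\[
H_k(P\cup Q)\longrightarrow H_k(P'\cup Q')\stackrel{\partial}{\longrightarrow}H_{k-1}(P'\cap Q')
\]
factors through $H_{k-1}(P\cap Q)\to H_{k-1}(P'\cap Q')$. The codimension of its kernel is therefore at most the last term of the inequality. By exactness, each class in the kernel becomes, in $P'\cup Q'$, the sum of a class from $P'$ and a class from $Q'$.
\qed

We prove Theorem~\ref{nbhd} by induction on $k$, starting from $k=-1$ with $C_{-1}=0$. So let $k\ge0$, and assume the theorem in degree $k-1$ for all $L$. Fix an open set $W\subset M$, and for open $A\subset W$ write
\[
\mu(A)=\rk_k(A,W).
\]
No constant below depends on $W$.

\begin{lem}\label{cover}
Let $A$ be open and nonempty, with $\diam A\le Ls$ and $A^s\subset W$. Put $N=N(L)$. Then there is $q\in A$ with
\[
\mu(A)\le N\bigl(\mu(B_q(s))+C_{k-1}(4N)\bigr).
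\]
\end{lem}

\Pf Cover $A$ by balls $B_{p_1}(s/2),\dots,B_{p_N}(s/2)$ with $p_i\in A$. We remove the balls one at a time, enlarging the others slightly at each step. Put $\delta=s/(2N)$ and, for $0\le j\le N$,
\[
s_j=\frac s2+j\delta\le s,\qquad V_j=\bigcup_{i>j}B_{p_i}(s_j).
\]
Then $A\subset V_0$ and $V_N=\emptyset$. For $j\ge1$ we have $V_{j-1}=P\cup Q$, where
\[
P=B_{p_j}(s_{j-1}),\qquad Q=\bigcup_{i>j}B_{p_i}(s_{j-1}).
\]
Take $P'=B_{p_j}(s)$ and $Q'=V_j$, both of which lie in $W$. Then $(P\cap Q)^\delta\subset P'\cap Q'$ and $\diam(P\cap Q)\le2s=4N\delta$. Lemma~\ref{mv} and the estimate in degree $k-1$ give
\[
\mu(V_{j-1})\le\mu(B_{p_j}(s))+\mu(V_j)+C_{k-1}(4N).
\]
Sum over $j$, and let $q$ be a center $p_j$ for which $\mu(B_{p_j}(s))$ is largest.
\qed

Set $N_0=N(24)$, $c_0=C_{k-1}(4N_0)$ and $K=N_0(1+c_0)$.

\begin{lem}\label{ball}
Let $j\ge0$ be an integer. If $B_p(5r)\subset W$ and $\mu(B_p(r))>K^j$, then some point $y\in B_p(4r)$ has a chain of length $j$ contained in $(0,3r]$.
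\end{lem}

\Pf We use induction on $j$. For $j=0$ take $y=p$ and the empty chain. Let $j\ge1$.

If $\mu(B_q(r/2))>K^j$ for some $q\in B_p(2r)$, we replace $(p,r)$ by $(q,r/2)$. This preserves the hypotheses and only strengthens the conclusion, since $B_q(5r/2)\subset B_p(5r)$ and $B_q(2r)\subset B_p(4r)$. The replacement can be made only finitely often, because a ball of radius less than the injectivity radius of $M$ is contractible and has $\mu\le1$. (The number of replacements plays no role.) We may thus assume that
\begin{equation}\label{min}
\mu(B_q(r/2))\le K^j\quad\mbox{for all }q\in B_p(2r).
\end{equation}

Apply Lemma~\ref{cover} with $A=B_p(r)$, $s=r/12$ and $L=24$. Since $N_0(K^{j-1}+c_0)\le K^j$, it gives $q\in B_p(r)$ with $\mu(B_q(r/12))>K^{j-1}$. Also $B_q(5r/12)\subset W$. By induction, some point $y\in B_q(r/3)\subset B_p(2r)$ has a chain of length $j-1$ in $(0,r/4]$.

Now $B_p(r)\subset B_y(3r)\subset B_p(5r)\subset W$, so (\ref{min}) gives
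\[
\mu(B_y(r/2))\le K^j<\mu(B_p(r))\le\mu(B_y(3r)).
\]
Hence $H_k(B_y(r/2))\to H_k(B_y(3r))$ is not onto. By Lemma~\ref{flow}, $y$ has a critical value in $[r/2,3r]$. This value extends the chain.
\qed

\noindent{\em Proof of Theorem~\ref{nbhd}.} Let $A$ be open and nonempty with $\diam A\le Ls$, and take $W=A^s$. For $q\in A$ we have $B_q(s)\subset W$, so Lemmas~\ref{ball} and~\ref{chain} give $\mu(B_q(s/5))\le K^{m+1}$. Lemma~\ref{cover}, applied with $s/5$ and $5L$ in place of $s$ and $L$, shows that $\rk_k(A,A^s)=\mu(A)$ is at most
\[
C_k(L):=N(5L)\Bigl(K^{m+1}+C_{k-1}\bigl(4N(5L)\bigr)\Bigr).
\]
This completes the induction. Theorem~\ref{main} follows, with $C=\sum_{k=0}^nC_k(1)$.
\qed

\Rk The conjugate radius enters only through Lemma~\ref{hinge}, and that lemma is applied only to pairs of minimal geodesics. When $K_M\ge-1$, the same inequality for such pairs follows from Toponogov's hinge theorem, since $\sinh\rho<\frac{11}{10}\rho$. The argument therefore also proves Theorem~\ref{gromov}.

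\end{document}
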